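\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\E}{\mathbb E}
\newcommand{\sym}{\mathcal S}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{A short disproof of the Dow--Gibson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a $d$-dimensional matrix of order $n$, a \emph{diagonal} is a set of $n$ cells that pairwise differ in every coordinate. The \emph{permanent} is found by multiplying the entries on each diagonal and adding the results. Dow and Gibson conjectured that the uniform matrix minimises the permanent on the convex hull of the diagonals. Child and Wanless disproved this for odd $d\ge3$ and all $n\ge3$, using orthogonal Latin squares and a theorem of Taranenko on local extrema.

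We give an explicit counterexample and verify it by two short averaging calculations that use no earlier results. It works for all $d\ge3$ and $n\ge3$, so it also settles the even dimensions. We also shorten the proof of Child and Wanless's theorem on polystochastic matrices with zero permanent. For fixed odd $d\ge3$ and even $n\to\infty$, this yields a polytope of such matrices of dimension at least $(1-o(1))n^{d-1}$.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of an $n\times n$ matrix $A$ is
\[\per(A)=\sum_{\sigma\in\sym_n}\prod_{i=1}^nA(i,\sigma(i)),\]
where $\sym_n$ is the group of permutations of $I_n=\{1,\dots,n\}$. The following theorem of Egorychev \cite{Ego} and Falikman \cite{Fal} answered a question of van der Waerden.

\begin{thm}\label{t:vdW}
A non-negative $n\times n$ matrix whose row and column sums are all $1$ has permanent at least $n!/n^n$. Equality holds only when every entry is $1/n$.
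\end{thm}

Our subject is the failure of this bound in higher dimensions. For $d\ge2$, a \emph{$d$-dimensional matrix of order $n$} is a real function on the set $I_n^d$ of \emph{cells} $x=(x_1,\dots,x_d)$. We write $J_n^d$ for the matrix of all ones. A \emph{line} is a set of $n$ cells obtained by fixing all coordinates but one. A non-negative matrix whose line sums are all $1$ is \emph{$1$-polystochastic}, and these matrices form a polytope $\Omega_1(d,n)$.

A \emph{diagonal} is a set of $n$ cells that pairwise differ in every coordinate. We identify each diagonal with its indicator matrix and, as in \cite{CW}, denote the set of diagonals by $\Lambda_{d-1}(d,n)$. The \emph{permanent} of $A$ is
\[\per(A)=\sum_{D\in\Lambda_{d-1}(d,n)}\ \prod_{x\in D}A(x).\]
By Birkhoff's theorem, the matrices in Theorem~\ref{t:vdW} make up the convex hull of $\Lambda_1(2,n)$. Dow and Gibson \cite{DG} proposed the following extension, and proved it for $n=2$.

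\begin{conj}\label{c:DG}
On $\Hull(\Lambda_{d-1}(d,n))$ the permanent has minimum value $(n!/n^n)^{d-1}$, attained only at $n^{1-d}J_n^d$.
\end{conj}

Our main aim is a simple proof of this result of Child and Wanless \cite{CW}.

\begin{thm}\label{t:CW}
Conjecture~\ref{c:DG} fails whenever $d\ge3$ is odd and $n\ge3$.
\end{thm}

Their proof rests on Taranenko's theorem \cite{TarLS} that, for odd $d$, the permanent has a local maximum on $\Omega_1(d,n)$ at the uniform matrix. To apply it they need a non-uniform member of $\Omega_1(d,n)$ that is a non-negative combination of diagonals. For $d=3$ and $n\ne6$ they obtain one from the existence of orthogonal Latin squares \cite{BSP}. They give a separate example for $n=6$, and then raise the dimension by induction using a product of matrices. They leave even dimensions open. We are not aware of another proof of Theorem~\ref{t:CW}, or of an earlier resolution of the even case. The recent preprint \cite{Order3} finds the extreme values of the permanent for order $3$, but on the polytope $\Omega_1(d,3)$.

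We keep from \cite{CW,TarLS} the idea of perturbing the uniform matrix, with an odd number of coordinates making the quadratic term negative. However, we choose a perturbation that affects at most two cells of any diagonal. The permanent can then be read off exactly. Moreover, the perturbed matrix is an average over all diagonals with explicit weights $0$, $1$ and $2$. Thus we need neither Taranenko's theorem nor Latin squares, and there is no exceptional order and no induction.

The other principal theorem in \cite{CW} gives a family of matrices in $\Omega_1(d,n)$ with zero permanent, for even $n$ and odd $d$. It extends work of Cavenagh and Wanless \cite{CavW} on Latin squares without transversals. For order $4$, all zeros have since been classified by Perezhogin, Potapov, Taranenko and Vladimirov \cite{PPTV}.

In \S\ref{s:DG} we prove Theorem~\ref{t:CW}, without the parity condition on $d$. In \S\ref{s:zero}, which is independent of \S\ref{s:DG}, we condense the proof of the zero permanent theorem and improve the resulting bound on the dimension of the zero set.

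\section{Counterexamples in all dimensions above two}\label{s:DG}

Fix $n\ge3$ and $d\ge3$, and an odd integer $k$ with $3\le k\le d$. The choice $k=3$ is always enough to refute Conjecture~\ref{c:DG}.

\begin{Def}
Let $u(1)=1$, $u(2)=-1$ and $u(i)=0$ for $3\le i\le n$. Put
\[B(x)=u(x_1)u(x_2)\cdots u(x_k),\qquad t=1-(n-1)^{1-k},\]
and let
\[A=n^{1-d}\big(J_n^d+tB\big).\]
\end{Def}

Each diagonal can be written in exactly one way as
\[D=\big\{(i,\sigma_2(i),\dots,\sigma_d(i)):i\in I_n\big\},\qquad \sigma_2,\dots,\sigma_d\in\sym_n.\]
Choose the $\sigma_j$ independently and uniformly at random. Then $D$ is uniform among the $(n!)^{d-1}$ diagonals, and it contains any given cell with probability $n^{1-d}$. Let $X$ and $Y$ be the entries of $B$ in the cells of $D$ with first coordinate $1$ and $2$ respectively, so that
\[X=\prod_{j=2}^ku(\sigma_j(1)),\qquad Y=-\prod_{j=2}^ku(\sigma_j(2)).\]
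All other entries of $B$ on $D$ are zero. Since the values of $u$ sum to zero, we have $\E X=\E Y=0$. Since $k$ is odd,
\begin{equation}\label{e:XY}
XY=\begin{cases}-1&\text{if each of $\sigma_2,\dots,\sigma_k$ maps $\{1,2\}$ to itself,}\\ \phantom{-}0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{l:per}
$\per(A)=(n!/n^n)^{d-1}\Big(1-t^2\binom n2^{1-k}\Big)$.
\end{lemma}

\begin{proof}
The product of the entries of $A$ on $D$ is $n^{n(1-d)}(1+tX)(1+tY)$. Hence
\[\per(A)=(n!/n^n)^{d-1}\,\E\big[1+tX+tY+t^2XY\big].\]
Here $\E X=\E Y=0$, while $\E[XY]=-\binom n2^{1-k}$ by \eqref{e:XY}.
\end{proof}

\begin{lemma}\label{l:hull}
$A=\E\big[(1+X+Y)D\big]$, and this is a convex combination of diagonals.
\end{lemma}

\begin{proof}
Both $X$ and $Y$ lie in $\{-1,0,1\}$, and by \eqref{e:XY} they are not both $-1$. So the weight $1+X+Y$ is non-negative. Its mean is $1$, so the combination is convex. Its entry in a cell $x$ is
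\[n^{1-d}\big(1+\E[X+Y\mid x\in D]\big).\]

Now $X+Y$ is the sum of the entries of $B$ on $D$. Condition on $x\in D$, and consider the cell of $D$ with first coordinate $i\ne x_1$. Its other coordinates $\sigma_j(i)$ are independent, and $\sigma_j(i)$ is uniform on $I_n\setminus\{x_j\}$. The sum of $u$ over $I_n\setminus\{x_j\}$ is $-u(x_j)$ for every $j$. Therefore
\begin{align*}
\E[X+Y\mid x\in D]&=B(x)+\sum_{i\ne x_1}u(i)\prod_{j=2}^k\frac{-u(x_j)}{n-1}\\
&=B(x)+\frac{(-1)^k}{(n-1)^{k-1}}B(x)=tB(x).\qedhere
\end{align*}
\end{proof}

As $n\ge3$ and $k\ge3$, we have $t>0$. The two lemmas thus prove the following, which contains Theorem~\ref{t:CW}.

\begin{thm}\label{t:main}
For all $d\ge3$ and $n\ge3$, the matrix $A$ lies in $\Hull(\Lambda_{d-1}(d,n))$ and satisfies $\per(A)<(n!/n^n)^{d-1}$.
\end{thm}

For example, when $d=n=3$ each of the weights $0$, $1$ and $2$ goes to twelve of the $36$ diagonals. Displaying the three layers side by side, we get
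\[A=\frac1{36}\left[\begin{array}{ccc|ccc|ccc}
7&1&4&1&7&4&4&4&4\\
1&7&4&7&1&4&4&4&4\\
4&4&4&4&4&4&4&4&4
\end{array}\right].\]
Its permanent is $5/108$, whereas the conjectured minimum is $4/81$.

The counterexamples in \cite{CW} have two further features: they are multiples of $1$-polystochastic matrices, and they can be taken arbitrarily near the uniform matrix. Both are retained here. If $d$ is odd and we take $k=d$, then every line sum of $B$ is zero, so $n^{d-2}A\in\Omega_1(d,n)$. Also, for $0<\epsilon\le1$, the matrix $n^{1-d}(J_n^d+\epsilon tB)$ is the average of the diagonals with the non-negative weights $1+\epsilon(X+Y)$. Its permanent is given by the calculation in Lemma~\ref{l:per}, with $\epsilon t$ in place of $t$.

Together with Theorem~\ref{t:vdW} and the case $n=2$ from \cite{DG}, Theorem~\ref{t:main} decides every case of the conjecture.

\begin{cor}
For $d,n\ge2$, Conjecture~\ref{c:DG} is true if and only if $d=2$ or $n=2$.
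\end{cor}

Two aspects of the construction have relatives in the literature, although the proof does not use them. First, Appa, Magos and Mourtos \cite{AMM} determined the dimension of $\Hull(\Lambda_{d-1}(d,n))$, which is also known as the axial assignment polytope. Their result implies that $n^{1-d}(J_n^d+\epsilon B)$ lies in this polytope for all small enough $\epsilon$. Our explicit weights amount to the fact that $B$ is an eigenvector of the covariance matrix of a random diagonal, the kind of matrix used in Lee's spectral method \cite{Lee}. Second, for $k<d$ the matrix $A$ is the outer product of a $k$-dimensional matrix with a constant one. Permanents of general outer products were computed by Taranenko \cite{TarProd}.

\section{A face inside the zero set}\label{s:zero}

In this section $n$ is even, $d\ge3$ is odd, and congruences are modulo $n$. For a cell $x$, define $y(x)\in I_n$ by
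\[y(x)\equiv x_d-x_2-\dots-x_{d-1}.\]
Let $C\in\Omega_1(d,n)$ be the $(0,1)$-matrix with $C(x)=1$ precisely when $y(x)=x_1$. It encodes the cyclic Latin hypercube, which has symbol $x_d\equiv x_1+\dots+x_{d-1}$ in position $(x_1,\dots,x_{d-1})$.

\begin{Def}
For $1\le r\le n$, let $F_r(d,n)$ be the set of $P\in\Omega_1(d,n)$ such that $P(x)=C(x)$ whenever $x_1>r$.
\end{Def}

This is a face of $\Omega_1(d,n)$, since it is defined by setting certain entries to their extreme values $0$ and $1$. Child and Wanless consider the $(0,1)$-matrices encoding Latin hypercubes that agree with the cyclic one outside $r$ fixed consecutive hyperplanes. We may permute $x_1,\dots,x_{d-1}$, or add the same constant to $x_1$ and $x_d$, without changing $C$ or any permanent. So we may take those hyperplanes to be $x_1=1,\dots,x_1=r$, and then their matrices lie in $F_r(d,n)$. The next statement therefore contains their theorem. The congruence in its proof is the Delta lemma, and the idea is the same as in \cite{CavW,CW}. We merely apply it to the common support of the matrices, which handles all linear combinations at once.

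\begin{thm}\label{t:zero}
If $r(r-1)<n$, then every linear combination of matrices in $F_r(d,n)$ has zero permanent.
\end{thm}

\begin{proof}
Suppose $P(x)\ne0$ for some $P\in F_r(d,n)$. If $x_1>r$, then $y(x)=x_1$. If $x_1\le r$, then $y(x)\le r$, since otherwise the line through $x$ in the first direction already has a $1$ in position $y(x)$.

Suppose a diagonal $D$ consists of such cells, and let $K=\sum_{x\in D}(y(x)-x_1)$. Only the $r$ cells with $x_1\le r$ contribute. Their first coordinates sum to $r(r+1)/2$, and their values of $y$ have a sum between $r$ and $r^2$. Hence $|K|\le r(r-1)/2<n/2$. But each coordinate runs through $I_n$ on $D$, so $K\equiv(2-d)n(n+1)/2\equiv n/2$, a contradiction.
\end{proof}

By switching cycles in Latin squares, Child and Wanless found a polytope of zeros of dimension at least $cn^{3/2}$. Counting equations is easier and gives more.

\begin{cor}\label{c:dim}
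Let $n\ge4$ and $r=\lfloor\sqrt n\rfloor$. The permanent vanishes on $F_r(d,n)$, and
\[\dim F_r(d,n)\ge r(r-d)n^{d-2},\]
which is $(1-o(1))n^{d-1}$ for fixed $d$ as $n\to\infty$. Moreover, $\dim F_r(d,n)\ge cn^2$ for a constant $c>0$ independent of $d$ and $n$.
\end{cor}

\begin{proof}
The permanent vanishes by Theorem~\ref{t:zero}. Let $S$ be the set of the $r^2n^{d-2}$ cells with $x_1\le r$ and $y(x)\le r$. Along any line, one of $x_1$ and $y(x)$ is constant while the other runs through $I_n$. So a line that meets $S$ does so in exactly $r$ cells, including the cell of that line where $C$ is $1$. Hence exactly $drn^{d-2}$ lines meet $S$, and replacing every entry of $C$ on $S$ by $1/r$ gives a matrix $P\in F_r(d,n)$. We stay in $F_r(d,n)$ if we add to $P$ any small enough matrix supported on $S$ with zero line sums. These line sums impose $drn^{d-2}$ homogeneous linear equations on $r^2n^{d-2}$ unknowns, which proves the first bound.

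Next, reading indices modulo $n$, the formula
\begin{equation}\label{e:lift}
Q'(x_1,\dots,x_d)=Q(x_1,\,x_2+\dots+x_{d-1},\,x_d)
\end{equation}
defines an injective linear map $Q\mapsto Q'$ taking $F_r(3,n)$ into $F_r(d,n)$. Also $P\ne C$, since $r\ge2$. Thus $\dim F_r(d,n)\ge\max\{1,r(r-3)n\}$, which gives the second bound.
\end{proof}

For completeness we recover the count of $(0,1)$-matrices in \cite{CavW,CW}, for which we claim nothing new. Again let $r=\lfloor\sqrt n\rfloor$. The $(0,1)$-matrices in $F_r(3,n)$ correspond to ordered partitions into perfect matchings of the $r$-regular bipartite graph whose edges are the pairs $(x_2,x_3)$ with $y(x)\le r$. By Theorem~\ref{t:vdW}, an $m$-regular bipartite graph with parts of size $n$ has at least $(m/e)^n$ perfect matchings. Removing matchings one at a time and applying \eqref{e:lift}, we find at least
\[(r!/e^r)^n=n^{n^{3/2}(1/2-o(1))}\]
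$(0,1)$-matrices in $F_r(d,n)$, all with zero permanent. For fixed $d$, the same estimate holds up to permuting the coordinates and the values within each coordinate, since there are only $d!(n!)^d=n^{O(n)}$ such symmetries.

\end{document}
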